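\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RF}{\mathcal{R}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Localization of response functions of spiral waves\\ with arbitrary core dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The drift of a spiral wave under a small perturbation is determined by its response functions, which are neutral solutions of the adjoint linearized problem. We prove that their exponential localization follows from a condition on the wave trains far from the core. The core may rotate rigidly, meander, drift or move chaotically, it need not be stable or non-degenerate, and some components may be non-diffusing, as in the FitzHugh-Nagumo model. The main result is a weighted maximum principle; for a core with no net drift, the far-field condition is both necessary and sufficient for it. We deduce that localized response functions, biorthogonal to the Goldstone modes, exist for every rigidly rotating or periodically meandering spiral satisfying the condition, and for almost every spiral in an ergodic regime. The decay exponent is given by the dispersion relation of the wave trains, and we show that Ginzburg-Landau spirals attain it.
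\end{abstract}

\section{Introduction}

Chemical and biological autowave media, including heart muscle, support rotating spiral waves. A spiral occupies the whole medium, but hardly reacts to disturbances applied far from its core. In the asymptotic theory of drift (Keener 1988, Biktashev \& Holden 1995), the drift velocity is an integral of the perturbation against the \emph{response functions} (RFs). The observed insensitivity led to the conjecture that the RFs decay rapidly away from the core (Biktashev 1989).

Localized RFs were first computed for the complex Ginzburg-Landau equation (CGLE) (Biktasheva et al.\ 1998, Biktasheva \& Biktashev 2003). Biktasheva, Holden \& Biktashev (2006) found them numerically in the excitable FitzHugh-Nagumo (FHN) model, for one rigidly rotating spiral. More accurate computations followed (Biktasheva et al.\ 2009).

The closest rigorous work is by Sandstede \& Scheel (2023), extending their one-dimensional theory (Sandstede \& Scheel 2004). They prove exponential localization of the adjoint eigenfunctions for a rigidly rotating spiral that emits a spectrally stable wave train. Their method treats the radius as an evolution variable. It needs a spiral that is stationary in a rotating frame, and a strictly positive diffusion matrix. The latter excludes the FHN model, and the spectrum is known to be discontinuous as a diffusion coefficient vanishes (Dodson \& Sandstede 2022).

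Rigid rotation is only one of the regimes found in excitable media. FHN spirals also meander and hypermeander (Winfree 1991), and the tip may move chaotically (Biktashev \& Holden 1998). For spirals that do not rotate rigidly, localization has been observed numerically (Marcotte \& Grigoriev 2016, Dierckx et al.\ 2017). The drift theory of Dierckx et al.\ (2019) rests on this numerical evidence, and leaves hypermeander aside.

In this paper we prove localization without restricting the time dependence of the core, in any space dimension, and with non-diffusing components allowed. The idea that outward transport makes the far field stable in an exponentially weighted norm is that of Sandstede and Scheel. We apply it directly to the time-dependent adjoint problem, where it gives a maximum principle (Theorem~\ref{th:max}). From this we obtain the existence and localization of the RFs (Theorem~\ref{th:rf}). We then specialize to the FHN model, and use the CGLE to show that the exponent cannot be improved (Theorem~\ref{th:cgle}).

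\section{Linear theory of non-stationary spiral waves}

\subsection{Initial definitions}

Consider the reaction-diffusion system
\begin{equation}\label{rds}
\partial_tu=f(u)+D\Delta u,\qquad x\in\Real^d,\quad u\in\Real^\ell,
\end{equation}
where $f$ is smooth and $D\ne0$ is diagonal and non-negative. Subscripts $\I$ and $\II$ mark the diffusing and the non-diffusing components. Let $U$ be a solution defined for all $t\in\Real$, let $R(t)$ be the position of its core, and put $A=f'(U)$. We assume the following.

\begin{itemize}
\item[(H1)] $U$ and its first derivatives are bounded and uniformly continuous, and $R$ is Lipschitz.
\item[(H2)] The non-diffusing components are damped: the fundamental matrix of $\dot z=A_{\II,\II}(x,t)z$ satisfies $|Z(x;t,s)|\le C_0e^{-\gamma_0(t-s)}$ for all $x$ and $t\ge s$, with $\gamma_0>0$. If all components diffuse, we set $\gamma_0=\infty$.
\end{itemize}

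The motion of the core enters only through its net drift speed
\[
c=\lim_{T\to\infty}\frac{m(T)}{T},\qquad m(T)=\sup_s|R(s+T)-R(s)|.
\]
The limit exists by subadditivity. Any bounded motion has $c=0$.

\subsection{The far field}

Call $(\hat U,n)$ a \emph{far-field pair} if, along some sequence with $|x_j-R(t_j)|\to\infty$,
\[
U(x_j+\cdot\,,t_j+\cdot)\to\hat U\ \text{ locally uniformly},\qquad
\frac{x_j-R(t_j)}{|x_j-R(t_j)|}\to n .
\]
By (H1), the set $\K$ of these pairs is compact and invariant under translations of $\hat U$ in space and time. The matrices $\hat A=f'(\hat U)$ inherit (H2). Our last assumption is that the far field consists of wave trains.

\begin{itemize}
\item[(H3)] Each $\hat U$ has the form $P(k\cdot x-\omega t)$, with $P$ non-constant and $2\pi$-periodic, $k\ne0$ and $\omega\ne0$.
\end{itemize}

Here $P$, $k$ and $\omega$ may vary from pair to pair, which allows for the Doppler shift around a drifting core.

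A \emph{Bloch wave} is a non-zero solution $e^{\lambda t+\nu\cdot x}p(k\cdot x-\omega t)$ of the linearization about $\hat U$, with $p(\xi)$ $2\pi$-periodic. Equivalently,
\begin{equation}\label{bloch}
\lambda p=L(\nu)p,\qquad
L(\nu)=D\,(\nu+k\partial_\xi)\cdot(\nu+k\partial_\xi)+\omega\partial_\xi+f'(P(\xi)).
\end{equation}
Since $k\ne0$ and $\omega\ne0$, this is a regular periodic system of ordinary differential equations, so the Fredholm alternative applies. Define
\begin{equation}\label{Lambda}
\Lambda(\eta)=\max\bigl\{-\gamma_0,\ \sup\Re\lambda\bigr\},
\end{equation}
where the supremum is over all $(\hat U,n)\in\K$ and all Bloch waves with $\Re\nu=\eta n$. Finally, put
\[
J=\{\eta>0:\ \Lambda(\eta)+c\eta<0\},\qquad \eta_+=\sup J .
\]
Proposition~\ref{pr:cg} below shows that $J\neq\emptyset$ for a stable wave train whose outward group velocity exceeds $c$. The definition does not require $\Lambda(0)\le0$, so it also admits convectively unstable wave trains.

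\subsection{Response functions}

The linearized and adjoint equations are
\begin{align}
\partial_tv&=D\Delta v+Av,\label{lin}\\
-\partial_tW&=D\Delta W+A^TW.\label{adj}
\end{align}
Solutions are continuous, real or complex, grow at most exponentially in $x$, and are understood in the mild sense. Equation \eqref{adj} is solved backwards in time. We write
\[
\|W(t)\|_\eta=\sup_x e^{\eta|x-R(t)|}|W(x,t)|,\qquad
|W(t)|_\rho=\max_{|x-R(t)|\le\rho}|W(x,t)| .
\]

The derivatives of $U$ with respect to time shift, translations and rotations are the \emph{Goldstone modes}. They solve \eqref{lin} and are polynomially bounded in $(x,t)$. If $W$ decays exponentially in $x$ and $v$ grows at most polynomially, then $\pair{W}{v}=\int W\cdot v\,dx$ is independent of time. If a perturbation $h$ is added to \eqref{lin}, then
\begin{equation}\label{force}
\frac{d}{dt}\pair{W}{v}=\pair{W}{h}.
\end{equation}
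For adjoint solutions biorthogonal to the Goldstone modes, the right-hand sides are the drift velocities of the asymptotic theory.

Our first result says that an adjoint solution is controlled everywhere by its values in the core.

\begin{theorem}\label{th:max}
Assume (H1)--(H3) and let $\eta>0$.

(a) If $\Lambda(\eta)+c\eta<-\delta<0$, there are $C$ and $\rho$ such that, for all $s\le t$ and all solutions of \eqref{adj},
\begin{equation}\label{mp}
\|W(s)\|_\eta\le Ce^{-\delta(t-s)}\|W(t)\|_\eta+C\sup_{s\le\tau\le t}e^{-\delta(\tau-s)}|W(\tau)|_\rho .
\end{equation}

(b) Conversely, if \eqref{mp} holds with some $C,\rho,\delta>0$, then all the Bloch waves in \eqref{Lambda} have $\Re\lambda\le c\eta-\delta$.

Thus for $c=0$ an estimate of the form \eqref{mp} holds if and only if $\Lambda(\eta)<0$.
\end{theorem}

For a general core there is no eigenvalue problem, so we define the RFs by their growth in time. A \emph{response function} is a solution of \eqref{adj} on $\Real^d\times\Real$ such that, for some $\eta\in J$,
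\begin{equation}\label{neutral}
\limsup_{|t|\to\infty}|t|^{-1}\log\|W(t)\|_\eta\le0 .
\end{equation}
Let $\RF$ be the set of response functions. The main question is whether it contains enough elements to be dual to the Goldstone modes.

To describe non-periodic regimes, let the \emph{hull} $\Omega$ be the closure, under locally uniform convergence, of the recentred solutions
\[
\theta_s(U,R)=\bigl(U(\cdot+R(s),\cdot+s),\ R(\cdot+s)-R(s)\bigr),\qquad s\in\Real .
\]
It is a compact metrizable space with a continuous flow $\theta_s$, so it carries ergodic invariant probability measures. We use the same set $J$ for all its elements.

\begin{theorem}\label{th:rf}
Assume (H1)--(H3) and $J\ne\emptyset$.

(a) $\RF$ is a finite-dimensional space, and its elements satisfy \eqref{neutral} for every $\eta\in J$. With the constants of Theorem~\ref{th:max},
\begin{equation}\label{loc}
|W(x,s)|\le Ce^{-\eta|x-R(s)|}\,\sup_{\tau\ge s}e^{-\delta(\tau-s)}|W(\tau)|_\rho,\qquad W\in\RF .
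\end{equation}
In particular, the RFs decay with every exponent smaller than $\eta_+$.

(b) The following hold for almost every element of $\Omega$, with respect to any ergodic invariant probability measure.
\begin{itemize}
\item[(i)] Let $V_1,\dots,V_r$ be linearly independent, polynomially bounded solutions of \eqref{lin} on $\Real^d\times\Real$, for instance Goldstone modes. Then there are $W_1,\dots,W_r\in\RF$ with $\pair{W_i}{V_j}=\delta_{ij}$.
\item[(ii)] Let $\eta\in J$, and suppose that no adjoint solution of finite norm $\|\cdot\|_\eta$ grows exponentially as $t\to-\infty$. If $v$ solves \eqref{lin} with bounded initial data and is orthogonal to $\RF$, then $\int e^{-\eta|x-R(t)|}|v(x,t)|\,dx\to0$ exponentially as $t\to\infty$.
\end{itemize}

(c) Suppose that $U(\Gamma x,t+T_0)=U(x,t)$ and $R(t+T_0)=\Gamma R(t)$ for a Euclidean motion $\Gamma$ and some $T_0>0$. Then (i) and (ii) hold for $U$ itself, and $\RF$ is spanned by generalized Floquet solutions with multipliers of modulus one. If $d=2$ and $U$ rotates rigidly about $R=0$ with frequency $\omega$, then $\RF$ contains eigenfunctions of the adjoint operator in the corotating frame for each of the eigenvalues $0,\pm i\omega$.
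\end{theorem}

Part (c) covers rigid rotation and both non-resonant and resonant meander. Part (b) covers quasi-periodic and chaotic regimes. By (ii), in the absence of exponential instability the RFs account for every lasting linear effect of a perturbation on the core.

\section{Proof of localization}

\subsection{Linear estimates}

For a Lipschitz function $\varphi$ put $[w]_\varphi=\sup_xe^{\varphi(x)}|w(x)|$. We use three standard facts about \eqref{adj} on a time interval of fixed length $T$. The constants depend only on $T$, $D$, $\sup|A|$ and the Lipschitz constant of $\varphi$.

First, if a source $G$ is added to the right-hand side, then the Gaussian decay of the heat kernel, Duhamel's formula and Gronwall's inequality give
\begin{equation}\label{duh}
[W(\tau)]_\varphi\le C_T\Bigl([W(T)]_\varphi+\sup_{0\le t\le T}[G(t)]_\varphi\Bigr),\qquad 0\le\tau\le T .
\end{equation}
Second, for $G=0$ the same formula gives $[\nabla W_\I(\tau)]_\varphi\le C_T(T-\tau)^{-1/2}[W(T)]_\varphi$, and corresponding local H\"older bounds for $W_\I$ in time when $\tau<T$. Third,
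\begin{equation}\label{voc}
W_\II(x,s)=Z(x;t,s)^TW_\II(x,t)+\int_s^tZ(x;\tau,s)^TA_{\I,\II}(x,\tau)^TW_\I(x,\tau)\,d\tau .
\end{equation}

\subsection{Wave train problem}

For $(\hat U,n)\in\K$, consider \eqref{adj} with $\hat A$ in place of $A$, and take the operator norm of $W(T)\mapsto W(0)$ in $[\,\cdot\,]_{\eta n\cdot x}$. Let $g(T)$ be the supremum of these norms over $\K$. The function $g$ is locally bounded and submultiplicative. Hence
\[
\mu=\lim_{T\to\infty}T^{-1}\log g(T)
\]
exists, and $g(T)\ge e^{\mu T}$ for all $T$.

\begin{lemma}\label{le:train}
$\mu\le\Lambda(\eta)$.
\end{lemma}

The proof combines two classical ideas: passing to a bounded entire solution of a limit equation (cf.\ Sacker \& Sell 1974), and deducing from it the existence of a Bloch wave (cf.\ Kuchment 1993).

\begin{proof}
We may assume $\mu>-\gamma_0$.

\emph{Step 1: an entire solution.} For large $T$, choose a pair in $\K$ and a solution on $[0,T]$ such that $a(t)=\mu t+\log[W(t)]_{\eta n\cdot x}$ satisfies $a(T)=0$ and $a(0)\ge-1$. For $0\le t\le t'\le T$,
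\[
a(t)-a(t')\le\sup_{0\le\tau\le T}\bigl(\log g(\tau)-\mu\tau\bigr)=o(T).
\]
Comparison with the two endpoints gives $\sup|a|=o(T)$.

Fix an integer $j$, and choose $t_*$ at which $a(t)-|t-T/2|/j$ is within $1$ of its supremum. Then $|t_*-T/2|=o(T)$, so $[t_*-j,t_*+j]\subset[0,T]$ for large $T$. On this interval $a(t)\le a(t_*)+2$. Translating in space and time and multiplying by a constant, we obtain pairs $(\hat U_j,n_j)\in\K$ and corresponding solutions with
\[
|W_j(0,0)|\ge\tfrac12,\qquad |W_j(x,t)|\le e^{2-\mu t-\eta n_j\cdot x}\quad\text{for }|t|\le j .
\]

Along a subsequence the pairs converge to some $(\hat U,n)\in\K$, and the diffusing components converge locally uniformly by equicontinuity. For bounded $(x,s)$, the first term in \eqref{voc} is $O(e^{-(\gamma_0+\mu)t})$ uniformly in $j\ge t$. The integral converges as $j\to\infty$ for each fixed $t$. Since $\gamma_0+\mu>0$, the non-diffusing components converge locally uniformly too. The limit is an entire solution $W\ne0$ for $\hat U$, and $e^{\mu t+\eta n\cdot x}W$ is bounded.

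\emph{Step 2: a Bloch wave.} Suppose that $\hat U$ has no Bloch wave with $\Re\lambda=\mu$ and $\Re\nu=\eta n$. Then $M(\sigma,\kappa)=\mu+i\sigma-L(\eta n+i\kappa)$ is invertible on periodic functions for all real $(\sigma,\kappa)$, and its inverse is smooth in these parameters. Take $\hat h\in C_c^\infty(\Real^{1+d};\mathbb{C}^\ell)$, regard its values as functions constant in $\xi$, and set
\begin{align*}
h(x,t)&=\int e^{i\sigma t+i\kappa\cdot x}\,\hat h(\sigma,\kappa)\,d\sigma\,d\kappa,\\
z(x,t)&=\int e^{i\sigma t+i\kappa\cdot x}\bigl(M(\sigma,\kappa)^{-1}\hat h(\sigma,\kappa)\bigr)(k\cdot x-\omega t)\,d\sigma\,d\kappa .
\end{align*}
Integration by parts in $(\sigma,\kappa)$ at fixed $\xi$ shows that $z$ and its derivatives decay faster than any power of $|x|+|t|$. By construction,
\[
(\partial_t-D\Delta-\hat A)\bigl(e^{\mu t+\eta n\cdot x}z\bigr)=e^{\mu t+\eta n\cdot x}h .
\]
Testing against $W$ gives $\iint e^{\mu t+\eta n\cdot x}W\cdot h\,dx\,dt=0$. Such $h$ are dense in the Schwartz space, so $W=0$, a contradiction. Hence the Bloch wave exists, and $\mu\le\Lambda(\eta)$.
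\end{proof}

\subsection{Spiral wave problem}

We now transfer the estimate from the wave trains to the periphery of the spiral.

\begin{lemma}\label{le:far}
Let $\Lambda(\eta)+c\eta<-\delta<0$. For every sufficiently large $T$ there is $\rho$ such that, for all $s$ and all solutions of \eqref{adj},
\[
e^{\eta|x-R(s)|}|W(x,s)|\le e^{-\delta T}\|W(s+T)\|_\eta\qquad\text{whenever }|x-R(s)|\ge\rho .
\]
The same $T$ and $\rho$ serve for all elements of $\Omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:train}, $g(T)e^{\eta m(T)}\le\frac12e^{-\delta T}$ for all large $T$. Fix such a $T$, and write $x-R(s)=rn_0$ with $|n_0|=1$. Let $\varepsilon,L>0$. By compactness there is $\rho$ such that, whenever $r\ge\rho$, some $(\hat U,n)\in\K$ satisfies
\begin{equation}\label{close}
|n-n_0|\le\varepsilon,\qquad |A(x+y,s+\tau)-\hat A(y,\tau)|\le\varepsilon\quad\text{for }|y|\le L,\ 0\le\tau\le T .
\end{equation}
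Normalize $\|W(s+T)\|_\eta=1$ and put $\tilde W(y,\tau)=e^{\eta r-\eta m(T)}W(x+y,s+\tau)$. Since
\[
|x+y-R(s+T)|\ge|rn_0+y|-m(T)\ge r+n_0\cdot y-m(T),
\]
we have $|\tilde W(y,T)|\le e^{-\eta n_0\cdot y}$.

Let $\hat W$ solve the adjoint equation for $\hat U$ with $\hat W(y,T)=e^{\eta(n_0-n)\cdot y}\tilde W(y,T)$. Then $[\hat W(T)]_{\eta n\cdot y}\le1$, so $|\hat W(0,0)|\le g(T)$ and $|\hat W(y,\tau)|\le C_Te^{\eta|y|}$.

Apply \eqref{duh} to $\tilde W-\hat W$ with $\varphi=-(\eta+1)|y|$. The terminal value is bounded by $\eta\varepsilon|y|e^{\eta|y|}$, so its norm is at most $\eta\varepsilon$. The source is $(A(x+\cdot,s+\cdot)-\hat A)^T\hat W$, and by \eqref{close} its norm is at most $C(\varepsilon+e^{-L})$. Therefore
\[
e^{\eta r}|W(x,s)|\le e^{\eta m(T)}\bigl(g(T)+C(\varepsilon+e^{-L})\bigr),
\]
with $C$ independent of $\varepsilon$ and $L$. Choose $\varepsilon$ small and $L$ large so that this is at most $e^{-\delta T}$.

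Condition \eqref{close} and the bound $m(T)$ on displacements pass to limits, because $\K$ is compact. This proves the statement for $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:max}]
(a) Lemma~\ref{le:far} gives
\[
\|W(s)\|_\eta\le\max\bigl\{e^{-\delta T}\|W(s+T)\|_\eta,\ e^{\eta\rho}|W(s)|_\rho\bigr\}.
\]
Iterate this, and use \eqref{duh} on the last, incomplete interval.

(b) Take a Bloch wave for $(\hat U,n)$ with $\Re\nu=\eta n$. By the Fredholm alternative, the adjoint equation for $\hat U$ has a solution $\hat W=e^{-\lambda t-\nu\cdot x}p^*(k\cdot x-\omega t)$ with $p^*$ periodic. After a translation we may assume $|p^*(0)|=\max|p^*|=1$.

Let $(x_j,t_j)$ be a sequence defining the pair, and put $r_j=|x_j-R(t_j)|$. Let $0\le\chi\le1$ be a compactly supported cut-off equal to $1$ near the origin. Fix $T$ and $L$, and solve \eqref{adj} with
\[
W_j(x_j+y,t_j+T)=e^{-\eta r_j}\chi(y/L)\hat W(y,T).
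\]
By \eqref{duh} with $\varphi=0$, $W_j\to0$ uniformly on $\Real^d\times[t_j,t_j+T]$. So the last term of \eqref{mp} tends to zero. Since $|x_j+y-R(t_j)|-r_j\to n\cdot y$ locally uniformly,
\[
\limsup_j\|W_j(t_j+T)\|_\eta\le e^{\eta m(T)-T\Re\lambda}.
\]
The comparison used in Lemma~\ref{le:far} shows that $e^{\eta r_j}W_j(x_j,t_j)\to\hat W(0,0)$ as first $j\to\infty$ and then $L\to\infty$. Thus \eqref{mp} gives $1\le Ce^{-\delta T+\eta m(T)-T\Re\lambda}$. Now let $T\to\infty$.
\end{proof}

\subsection{The response functions problem}

\begin{lemma}\label{le:cover}
Let $\eta\in J$. For every sufficiently large $T$ there is $N$ such that, for all $s$ and all elements of $\Omega$, the set $\{W(s):\|W(s+T)\|_\eta\le1\}$ is a union of at most $N$ sets of diameter at most $\frac12$ in $\|\cdot\|_\eta$.
\end{lemma}

\begin{proof}
Since $\Lambda\ge-\gamma_0$, we have $\gamma_0>c\eta$. Take $T$ so large that Lemma~\ref{le:far} applies and both $e^{-\delta T}$ and $C_0e^{-\gamma_0T+\eta m(T)}$ are at most $\frac18$.

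Outside the ball $|x-R(s)|\le\rho$, the weighted modulus of $W(s)$ is at most $\frac18$. Inside the ball, the same is true of the first term of \eqref{voc} with $t=s+T$. What remains of $W(s)$ consists of $W_\I(s)$ and the integral in \eqref{voc}. By the gradient estimate and the uniform continuity of $A$, these remainders form a uniformly bounded, equicontinuous family on the ball. By the Arzel\`a--Ascoli theorem they fall into $N$ classes of weighted diameter at most $\frac14$. Within one class, the functions $W(s)$ differ by at most $\frac14+2\cdot\frac18$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rf}(a)]
Let $W$ satisfy \eqref{neutral} for $\eta\in J$, and let $\eta'\in J$ be larger than $\eta$. Choose $\delta,T,\rho$ for which Lemma~\ref{le:far} holds with both exponents. For $\varepsilon>0$ put
\[
M_\varepsilon(t)=\sup_x\frac{|W(x,t)|}{e^{-\eta'|x-R(t)|}+\varepsilon e^{-\eta|x-R(t)|}}\le\varepsilon^{-1}\|W(t)\|_\eta .
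\]
Split $W(s+T)$ into two parts in proportion to the two terms of the denominator, and apply Lemma~\ref{le:far} to each part. This gives
\[
M_\varepsilon(s)\le\max\bigl\{e^{-\delta T}M_\varepsilon(s+T),\ e^{\eta'\rho}|W(s)|_\rho\bigr\}.
\]
By \eqref{neutral}, $e^{-\delta jT}M_\varepsilon(s+jT)\to0$. Iterating and then letting $\varepsilon\to0$, we obtain
\[
\|W(s)\|_{\eta'}\le e^{\eta'\rho}\sup_{j\ge0}e^{-\delta jT}|W(s+jT)|_\rho .
\]
The right-hand side grows subexponentially in $|s|$, so \eqref{neutral} holds for $\eta'$. For smaller exponents it is obvious. Letting $t\to\infty$ in \eqref{mp} gives \eqref{loc}.

Now let $E\subset\RF$ be a real subspace of finite dimension $r$. The kernels of the maps $W\mapsto W(s)$ on $E$ shrink as $s$ increases and have trivial intersection. So one of these maps is injective; fix that $s$. The unit ball of $E(s)$ comes from a ball of radius $e^{o(j)}$ at time $s+jT$. By Lemma~\ref{le:cover} applied $j$ times, it is covered by $N^j$ balls of radius $2^{-j}e^{o(j)}$. Comparing volumes gives $r\le\log_2N$.
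\end{proof}

For part (b) we use the multiplicative ergodic theorem of Gonz\'alez-Tokman \& Quas (2014, Theorems 2.8, 2.10 and Lemma 2.12 in the arXiv version), in the following form. Let $\sigma$ be an invertible ergodic transformation of a Lebesgue probability space. Let $\Psi_\zeta$ be uniformly bounded operators on a separable Banach space $X$, with $\zeta\mapsto\Psi_\zeta w$ measurable for each $w$. Suppose that each $\Psi_\zeta$ maps the unit ball into finitely many balls of radius $\frac12$. Write $\Psi^j_\zeta=\Psi_{\sigma^{j-1}\zeta}\cdots\Psi_\zeta$. Then almost everywhere there is a measurable equivariant splitting into closed subspaces,
\[
X=Y_+(\zeta)\oplus Y_0(\zeta)\oplus Y_-(\zeta).
\]
The spaces $Y_+$ and $Y_0$ are finite-dimensional, possibly trivial. The Lyapunov exponents of non-zero vectors are positive on $Y_+$, zero on $Y_0$, and bounded by a negative constant on $Y_-$. The norms of the projections at $\sigma^j\zeta$ grow subexponentially in $|j|$. (If the cocycle is not quasi-compact, its top exponent is at most $-\log2$, and $Y_-=X$.)

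\begin{proof}[Proof of Theorem~\ref{th:rf}(b)]
The time-$T$ map of an ergodic flow is ergodic for all but countably many $T$ (Pugh \& Shub 1971). Choose such a $T$ for which Lemma~\ref{le:cover} holds, and put $\sigma=\theta_{-T}$. Let $X$ be the separable space of continuous $w$ with $e^{\eta|x|}w(x)\to0$ at infinity. For $\zeta=(U,R)\in\Omega$, let $\Psi_\zeta$ send $W(\cdot,0)$ to $W(\cdot+R(-T),-T)$.

For compactly supported $w$, \eqref{duh} with $\varphi=(\eta+1)|x|$ bounds the solution by $Ce^{-(\eta+1)|x|}$. Hence $\Psi_\zeta w\in X$, and \eqref{duh} applied to differences shows that it is continuous in $\zeta$. The operators are uniformly bounded, so both statements extend to all $w\in X$. With Lemma~\ref{le:cover}, the ergodic theorem applies.

On $Y_+$ and $Y_0$ the cocycle is invertible. In measurable bases of uniformly bounded distortion, it is represented by bounded matrices $B(\zeta)$. The function $\log|\det B|$ is bounded above. Its Birkhoff averages converge to the sum of the exponents, which is finite, so it is integrable. By Cramer's rule, $\log^+\|B^{-1}\|$ is integrable too. The two-sided Oseledets theorem for matrices now gives two conclusions:
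\begin{itemize}
\item each $w\in Y_0$ extends to an entire solution satisfying \eqref{neutral}, that is, to an RF;
\item each $w\in Y_+$ extends to an entire solution that decays exponentially as $t\to+\infty$.
\end{itemize}
Times between multiples of $T$ are covered by \eqref{duh}.

(i) Let $V$ be a polynomially bounded entire solution of \eqref{lin}. The constant $\pair{W}{V}$ is bounded by $\|W(t)\|_\eta$ times a polynomial in $|t|$. Letting $t\to-\infty$ shows that $V(0)$ annihilates $Y_-$. Letting $t\to+\infty$ shows that it annihilates $Y_+$. If $V$ also annihilates $\RF$, then $V(0)$ annihilates all of $X$, so $V(0)=0$. The same argument applies at every time $jT$, $j\in\mathbb{Z}$, and forward uniqueness gives $V\equiv0$. Thus $V\mapsto\pair{\cdot}{V}\in\RF^*$ is injective, which proves (i).

(ii) Here $Y_+=0$. After advancing to a multiple of $T$ and shifting, we may assume that $v$ starts at $t=0$. Let $\Pi$ be the projection onto $Y_-(\sigma^{-j}\zeta)$. Since $v(0)$ annihilates $Y_0$,
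\[
\pair{w}{v(\cdot+R(jT),jT)}=\pair{\Psi^j_{\sigma^{-j}\zeta}\Pi w}{v(0)},\qquad w\in X .
\]
By the uniform boundedness principle, $\|\Psi^j_\zeta|_{Y_-}\|$ decays exponentially. By Kingman's subadditive theorem for $\sigma$ and for $\sigma^{-1}$, $\|\Psi^j_{\sigma^{-j}\zeta}|_{Y_-}\|$ has the same exponent almost everywhere. Since $\|\Pi\|\le e^{o(j)}$, taking the supremum over the unit ball of $X$ proves the claim at the times $jT$. The dual of \eqref{duh} covers intermediate times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rf}(c)]
Since the orthogonal group is compact, every element of $\Omega$ is obtained from $(U,R)$ by a Euclidean motion and a time shift. Properties (i) and (ii) are invariant under these operations. By (b) they hold for some element, so they hold for $U$.

The map $W\mapsto W(\Gamma\,\cdot,\cdot+T_0)$ is an automorphism of the finite-dimensional space $\RF$. By \eqref{neutral}, its eigenvalues have modulus one.

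For rigid rotation, a time shift combined with the compensating rotation defines a continuous one-parameter group $S_\tau$. It acts on solutions of \eqref{lin} and \eqref{adj} and preserves their pairing. The modes $\partial_tU$ and $\partial_{x_1}U\pm i\partial_{x_2}U$ are eigenvectors of its generator, with eigenvalues $0$ and $\pm i\omega$ in some order. By (i) they define non-zero functionals on $\RF$, so the generator on $\RF$ has these eigenvalues too. In the corotating frame the corresponding eigenvectors have the form $e^{-\lambda t}\tilde W(x)$ with $\lambda=0,\pm i\omega$. Then \eqref{adj} says that $\tilde W$ is an adjoint eigenfunction.
\end{proof}

\section{Application to particular models}

\subsection{The FitzHugh-Nagumo model}

Call the far field \emph{Archimedean} if $\K$ consists of the pairs $(P(k_0n\cdot x-\omega t+\xi_0),n)$ with fixed $P$, $k_0$ and $\omega$. In the plane this holds, for instance, if $R$ is bounded and, in polar coordinates, $U-P(k_0r+\vartheta-\omega t+\phi(x,t))\to0$ uniformly as $r\to\infty$, where the derivatives of $\phi$ tend to zero uniformly.

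Write $k=k_0n$. Replacing $p$ by $e^{-ij\xi}p$ in a Bloch wave shifts $(\lambda,\nu)$ by $ij(-\omega,k)$, $j\in\mathbb{Z}$. Call the wave train \emph{stable} if
\begin{itemize}
\item all Bloch waves with $\nu\in i\Real^d$ have $\Re\lambda<0$, except at the shifts of $(\lambda,\nu)=(0,0)$;
\item $0$ is an algebraically simple eigenvalue of $L(0)$.
\end{itemize}
This eigenvalue then continues to an analytic branch $\lambda_0(\nu)$, and $c_g=-n\cdot\nabla\lambda_0(0)$ is the outward group velocity.

\begin{proposition}\label{pr:cg}
Assume (H1)--(H3). If the far field is Archimedean, its wave train is stable and $c_g>c$, then $J$ contains all sufficiently small $\eta>0$.
\end{proposition}

\begin{proof}
By isotropy we may fix $n$. Let $c<c'<c_g$. It suffices to rule out a sequence of Bloch waves with $\nu=\eta n+i\kappa$, $\eta\downarrow0$ and $\Re\lambda\ge-c'\eta$.

For such waves, (H2) and variation of constants give
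\[
|p_\II(\xi)|\le C\int_0^\infty e^{-\gamma_0\tau/2}|p_\I(\xi+\omega\tau)|\,d\tau .
\]
Hence $\|p\|_{L^2}\le C\|p_\I\|_{L^2}$. On the $j$-th Fourier mode of a diffusing component, the differential part of $\lambda-L(\nu)$ is a multiplier of modulus at least $C^{-1}(|\lambda-ij\omega|+|\kappa+jk|^2)-C$. By \eqref{bloch} and Parseval's identity, this cannot be large for all $j$ at once. So, after shifts, the sequence $(\lambda,\kappa)$ is bounded.

At any limit point there is a Bloch wave with $\Re\nu=0$ and $\Re\lambda\ge0$. By stability, after another shift and passing to a subsequence, $(\lambda,\nu)\to(0,0)$. Then $\lambda=\lambda_0(\nu)$ eventually, and
\[
\Re\lambda=\Re\lambda_0(i\kappa)+\eta\,(-c_g+o(1))\le\eta\,(-c_g+o(1)).
\]
This contradicts $\Re\lambda\ge-c'\eta$.
\end{proof}

For the FHN model
\begin{equation}\label{fhn}
\partial_tu_1=\epsilon^{-1}(u_1-u_1^3/3-u_2)+D_1\Delta u_1,\qquad
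\partial_tu_2=\epsilon(u_1+\beta-\gamma u_2),
\end{equation}
with $\epsilon,\gamma,D_1>0$, we have $A_{\II,\II}=-\epsilon\gamma$. So (H2) always holds.

\begin{corollary}
Let a spiral wave of \eqref{fhn} satisfy (H1) and have an Archimedean far field with a stable wave train and $c_g>c$. Then $\eta_+>0$, the estimate \eqref{mp} holds for every $\eta\in J$, and all the conclusions of Theorem~\ref{th:rf} hold, whatever the motion of the tip.
\end{corollary}

\subsection{The complex Ginzburg-Landau equation}

Consider $\partial_tu=u-(1+iq)|u|^2u+\Delta u$ in the plane, as a real system with $D$ the identity. For small $q>0$ it has a spiral wave
\[
U=F(r)\exp i\Bigl(\vartheta-\int_0^rb\;-qa^2t\Bigr)
\]
(Aguareles et al.\ 2023, Theorem 1.3). Here $F(0)=b(0)=0$, the amplitude $F$ is positive for $r>0$ and increases to $a$, $F'\to0$, and $b\to K\ne0$, where $a^2+K^2=1$. With $H=rF^2$, the profile equations are
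\begin{equation}\label{prof}
\Delta F=(r^{-2}+b^2+F^2-1)F,\qquad (Hb)'=qH(a^2-F^2).
\end{equation}
In particular $b>0$ for $r>0$, $K>0$ and $F'(0)>0$. Hypotheses (H1)--(H3) hold with $R=0$.

A cubic equation for the decay exponent is known from the formal far-field analysis of the RFs (Biktasheva \& Biktashev 2003). The next theorem identifies its root with $\eta_+$ and shows that this rate occurs.

\begin{theorem}\label{th:cgle}
For small $q>0$, $\eta_+$ equals the smallest positive root $\eta_*$ of
\[
Q(\eta)=\eta^3-(2a^2-4K^2)\eta+4qKa^2,
\]
and there is $W_0\in\RF$ with $\lim_{r\to\infty}r^{-1}\log|W_0|=-\eta_+$.
\end{theorem}

\begin{proof}
\emph{Step 1: the profile.} We claim that for small $q$
\begin{equation}\label{pb}
b\le7\sqrt q\ \text{ everywhere},\qquad F^2\ge\tfrac12\ \text{ for }r\ge12 .
\end{equation}
By \eqref{prof}, $b'\le q$, so $b\le qr$. On a disc of radius $L$ inside the annulus $L\le r\le3L$, it follows that
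\[
-\Delta F\ge\bigl(1-F(3L)^2-9q^2L^2-L^{-2}\bigr)F .
\]
Since $F>0$, the bracket cannot exceed the first Dirichlet eigenvalue of the disc, which is less than $6/L^2$. Thus $1-F(3L)^2\le7L^{-2}+9q^2L^2$. Taking $L=4$ gives the second claim.

Taking $L=q^{-1/2}$ gives $1-F^2\le16q$ for $r\ge3L$. Suppose that $b(r_1)\ge7\sqrt q$. Then $r_1\ge7L$, and on $r_1-2L\le r\le r_1$ we have $b\ge5\sqrt q$, so $\Delta F\ge9qF$. The mean of $F$ over the boundary of a disc of radius $L$ in this annulus is then at least $(1+\frac94)\sqrt{1-16q}>1$. This is impossible, which proves \eqref{pb}.

In particular $K\to0$ as $q\to0$. So $Q$ has a small positive root $\eta_*$ and two more real roots, close to $\pm\sqrt2$.

\emph{Step 2: the far field.} Write radial perturbations as $U(z_1+iz_2)$, and put $\mathcal{D}z=(Hz')'/H$. Then \eqref{lin} becomes
\begin{equation}\label{z}
\partial_tz_1=\mathcal{D}z_1+2bz_2'-2F^2z_1,\qquad
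\partial_tz_2=\mathcal{D}z_2-2bz_1'-2qF^2z_1 .
\end{equation}
For the limiting wave train the same equations hold with $F=a$, $b=K$, $\mathcal{D}=\Delta$, and primes denoting derivatives along $n$. If $\nu$ has longitudinal component $\nu_1=\eta+i\kappa$ and transverse component $i\kappa_\perp$, then, up to shifts,
\[
\lambda=\nu_1^2-\kappa_\perp^2-a^2\pm\sqrt{S(\nu_1)},\qquad S(\nu_1)=a^4-4qKa^2\nu_1-4K^2\nu_1^2 .
\]
For $s>0$, the inequality $|\Re\sqrt S|\le s$ is equivalent to $\Re S+(\Im S)^2/(4s^2)\le s^2$. Let $0<\eta<\eta_*$ and $s_0=\sqrt{S(\eta)}$, which is close to $1$. With $s=s_0+\kappa^2$, the inequality follows from
\[
4K^2+(2qKa^2+4K^2\eta)^2/s_0^2\le2s_0,
\]
which is true for small $q$. Hence $\Lambda(\eta)=\eta^2-a^2+s_0$. This is negative, because $(a^2-\eta^2)^2-s_0^2=\eta Q(\eta)>0$. Thus $(0,\eta_*)\subset J$.

\emph{Step 3: a radial RF.} By Theorem~\ref{th:rf}(c), the functional $\pair{\cdot}{iU}$ is non-zero on $\RF$. A rotation of the plane combined with the compensating phase factor fixes $U$. Averaging over these symmetries shows that the functional is non-zero on the subspace of RFs of the form $e^{i\vartheta}w(r,t)$. The group $S_\tau$ preserves both this subspace and the functional, so it has a non-zero fixed vector there. That vector has the form $W_0=U(\alpha(r)+i\psi(r))$.

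Since $W_0$ is smooth and vanishes at the origin, $\alpha$, $\psi$, $r\alpha'$ and $r\psi'$ are bounded near $r=0$. The stationary adjoint of \eqref{z} with respect to $H\,dr$ is
\[
\mathcal{D}\alpha-2F^2\alpha+2(Hb\psi)'/H-2qF^2\psi=0,\qquad (H\psi'-2Hb\alpha)'=0 .
\]
The integration constant vanishes at $r=0$. Using \eqref{prof}, we get
\begin{equation}\label{ode}
\psi'=2b\alpha,\qquad \mathcal{D}\alpha=(2F^2-4b^2)\alpha+2q(2F^2-a^2)\psi .
\end{equation}
As $r\to\infty$, this system for $(\alpha,\alpha',\psi)$ tends to one with constant coefficients. Its exponents are $-\eta$, where $Q(\eta)=0$, and each eigenvector has $\alpha\ne0$. By Perron's theorem (Hartman 1964, Chapter X), when the limiting exponents are real and distinct, every non-zero solution has one of them as its growth rate, and its direction tends to the corresponding eigenline. As $W_0$ decays, it remains to exclude the root close to $\sqrt2$.

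\emph{Step 4: no fast decay.} Suppose that this root occurs. We may take $\alpha>0$ for large $r$, and $y=-\alpha'/\alpha$ tends to that root. Put $y_0=1/24$, and let $(r_1,\infty)$ be the maximal interval on which $\alpha>0$ and $y>y_0$. On it, $|\psi|=2\int_r^\infty b\alpha\le14\sqrt q\,\alpha/y_0$.

If $r_1>0$, then $\alpha(r_1)>0$, $y(r_1)=y_0$ and $y'(r_1)\ge0$. But \eqref{ode}, \eqref{pb} and $H'/H\ge1/r$ give
\[
y'(r_1)\le y_0^2-\frac{y_0}{r_1}-2F(r_1)^2+O(q)\le-y_0^2+O(q)<0 .
\]
Here we used $y_0/r_1\ge2y_0^2$ if $r_1\le12$, and $2F(r_1)^2\ge1$ otherwise. Therefore $r_1=0$, and $\alpha'\le-y_0\alpha(1)<0$ on $(0,1)$.

On the other hand, $\mathcal{D}\alpha$ is bounded near the origin, so $\alpha'=H^{-1}\int_0^rH\,\mathcal{D}\alpha=O(r)$. This contradiction shows that $W_0$ decays exactly at the rate $\eta_*$. Theorem~\ref{th:rf}(a) then gives $\eta_+\le\eta_*$, and Step 2 gives equality.
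\end{proof}

\section{Conclusion}

The localization seen numerically for a rigidly rotating FHN spiral depends neither on rigid rotation nor on diffusion of the inhibitor. Under (H1)--(H3), it follows from the single inequality $\Lambda(\eta)+c\eta<0$, which involves only the net drift speed and a periodic problem for ordinary differential equations. The integrals \eqref{force} then converge for all perturbations that grow in space with an exponent smaller than $\eta_+$. By Theorem~\ref{th:cgle}, no larger exponent can be guaranteed.

The scope of these results is as follows. They are linear, and do not justify the drift equations for the nonlinear system. For the FHN model, the existence of the spiral and the stability of its far field are hypotheses, as they are in the theory of Sandstede and Scheel; we have not verified them for particular parameter values. For the CGLE with small $q$, all the hypotheses are verified above. In non-periodic regimes, \eqref{mp} and \eqref{loc} hold for every trajectory, while the existence of biorthogonal RFs is proved for almost every one. Finally, $\Lambda$ includes Bloch waves with transverse wavenumbers, which Sandstede and Scheel do not need for the eigenvalue problem of a rigid spiral. Theorem~\ref{th:max}(b) shows that they cannot be omitted from the time-dependent estimate.

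\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Aguareles, M., Baldom\'a, I. \& M.-Seara, T. (2023), A rigorous derivation of the asymptotic wavenumber of spiral wave solutions of the complex Ginzburg-Landau equation, arXiv:2306.02191.
\item Biktashev, V. N. (1989), \emph{Evolution of vortices in active media}, PhD thesis.
\item Biktashev, V. N. \& Holden, A. V. (1995), \emph{Chaos Solitons Fractals} \textbf{5}, 575.
\item Biktashev, V. N. \& Holden, A. V. (1998), \emph{Physica D} \textbf{116}, 342.
\item Biktasheva, I. V., Barkley, D., Biktashev, V. N., Bordyugov, G. V. \& Foulkes, A. J. (2009), \emph{Phys. Rev. E} \textbf{79}, 056702.
\item Biktasheva, I. V. \& Biktashev, V. N. (2003), \emph{Phys. Rev. E} \textbf{67}, 026221.
\item Biktasheva, I. V., Elkin, Yu. E. \& Biktashev, V. N. (1998), \emph{Phys. Rev. E} \textbf{57}, 2656.
\item Biktasheva, I. V., Holden, A. V. \& Biktashev, V. N. (2006), Localization of response functions of spiral waves in the FitzHugh-Nagumo system, \emph{Int. J. Bifurcation Chaos} \textbf{16}, 1547; arXiv:nlin/0504003.
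\item Dierckx, H., Biktasheva, I. V., Verschelde, H., Panfilov, A. V. \& Biktashev, V. N. (2017), \emph{Phys. Rev. Lett.} \textbf{119}, 258101.
\item Dierckx, H., Panfilov, A. V., Verschelde, H., Biktashev, V. N. \& Biktasheva, I. V. (2019), \emph{Phys. Rev. E} \textbf{99}, 022217.
\item Dodson, S. \& Sandstede, B. (2022), Behavior of spiral wave spectra with a rank-deficient diffusion matrix, \emph{SIAM J. Math. Anal.} \textbf{54}; arXiv:2110.14851.
\item Gonz\'alez-Tokman, C. \& Quas, A. (2014), A semi-invertible operator Oseledets theorem, \emph{Ergodic Theory Dynam. Systems} \textbf{34}; arXiv:1105.5609.
\item Hartman, P. (1964), \emph{Ordinary Differential Equations}, Wiley.
\item Keener, J. P. (1988), \emph{Physica D} \textbf{31}, 269.
\item Kuchment, P. (1993), \emph{Floquet Theory for Partial Differential Equations}, Birkh\"auser.
\item Marcotte, C. D. \& Grigoriev, R. O. (2016), \emph{Chaos} \textbf{26}, 093107; arXiv:1605.00115.
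\item Pugh, C. \& Shub, M. (1971), Ergodic elements of ergodic actions, \emph{Compositio Math.} \textbf{23}, 115.
\item Sacker, R. J. \& Sell, G. R. (1974), \emph{J. Differential Equations} \textbf{15}, 429.
\item Sandstede, B. \& Scheel, A. (2004), \emph{SIAM J. Appl. Dyn. Syst.} \textbf{3}, 1.
\item Sandstede, B. \& Scheel, A. (2023), Spiral waves: linear and nonlinear theory, \emph{Mem. Amer. Math. Soc.} \textbf{285}; arXiv:2002.10352.
\item Winfree, A. T. (1991), \emph{Chaos} \textbf{1}, 303.
\end{list}}

\end{document}
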